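\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\ioo}{\int_\Omega\!\int_\Omega}

\begin{document}
\title{Global strong solutions for one-dimensional heat-conducting flows with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
This paper treats an initial-boundary value problem for the one-dimensional Navier--Stokes equations of a heat-conducting ideal gas whose viscosity $\mu$ vanishes at vacuum. The model laws for $\mu$ and the heat conductivity $\kappa$ are
$$
\mu=\rho^{\alpha},\quad \kappa=\theta^{\beta},\qquad 0\le\alpha\le1,\quad \beta\ge0 .
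$$
For all these exponents we prove that arbitrarily large data with positive Lipschitz density generate a unique global strong solution. In particular, no vacuum appears in finite time. The shallow water law $\alpha=1$ and constant heat conductivity are included, whereas the earlier large-data results known to us require $\alpha<1/2$. We also obtain the rate $O(\varepsilon)$ for the limit of the viscosities $\mu+\varepsilon$, and we show that $H^1$ data suffice when $\alpha\le1/2$.
\end{abstract}

\section{Introduction}

In many models of compressible flow the viscosity is a function of the density and tends to zero with it. Such laws arise from kinetic theory \cite{LXY} and in the theory of shallow water \cite{GP}. The viscous term then degenerates at vacuum, and the basic question is whether a vacuum can develop from data that contain none. In Lagrangian mass coordinates, the one-dimensional motion of a viscous heat-conducting gas is described by
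\begin{equation}\label{e1}
\begin{split}
&v_t=u_x,\\
&u_t=\sigma_x,\\
&c_v\theta_t=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\sigma u_x,\\
&\sigma:=\frac{\mu u_x}{v}-p .
\end{split}
\end{equation}
Here $v=1/\rho$ is the specific volume, $u$ the velocity, $\theta$ the temperature and $\sigma$ the stress. The gas is ideal, so $p=R\theta/v$, and $R$, $c_v$ are positive constants. After rescaling $\theta$ we may take $R=1$.

We study \eqref{e1} in $Q_T=\Omega\times(0,T)$, $\Omega=(0,1)$, between fixed insulated walls:
\begin{equation}\label{e2}
(v,u,\theta)(x,0)=(v_0,u_0,\theta_0)(x),\qquad (u,\theta_x)|_{x=0,1}=0 .
\end{equation}
The coefficients $\mu=\mu(v)$ and $\kappa=\kappa(\theta)$ are positive $C^2$ functions on $(0,\infty)$ such that, for some $c_1\ge1$,
\begin{equation}\label{coef}
\begin{split}
&c_1^{-1}\min\{1,v^{-1}\}\le\mu(v)\le c_1\max\{1,v^{-1}\},\qquad v|\mu'(v)|\le c_1\mu(v),\\
&0\le\theta\kappa'(\theta)\le c_1\kappa(\theta).
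\end{split}
\end{equation}
The main examples are positive multiples of
\begin{equation}\label{power}
\mu=\rho^\alpha=v^{-\alpha},\quad\kappa=\theta^\beta,\qquad 0\le\alpha\le1,\quad\beta\ge0 .
\end{equation}

For constant coefficients, global solvability with large data is due to Kazhikhov and Shelukhin \cite{KS}. Kawohl \cite{K} allowed a density-dependent viscosity with a positive lower bound. Constant viscosity with $\kappa=\theta^\beta$ was treated by Jenssen and Karper \cite{JK} and by Pan and Zhang \cite{PZ}.

Degenerate viscosity is well understood for barotropic flows. The main tool is the effective velocity $u-\mu v_x/v$, which goes back to Kanel' \cite{Ka} and underlies the entropy of Bresch and Desjardins \cite{BD}. From its $L^2$ bound, Mellet and Vasseur \cite{MV} obtained global strong solutions for $\alpha<1/2$. Haspot \cite{H} reached $1/2<\alpha\le1$ by bounding it in $L^\infty$. Further exponents were covered in \cite{CDNP,BH} by means of maximum principles.

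Much less is known when heat is conducted. Jiang \cite{J} and Qin and Yao \cite{QY} solved free boundary problems for $\alpha<1/4$ and $\alpha<1/2$, respectively. Tan, Yang, Zhao and Zou \cite{TYZZ} treated certain $\alpha<1/2$ under restrictions on $\beta$. Two recent papers on planar magnetohydrodynamics in unbounded domains obtain bounds that are uniform in time. Li and Liu \cite{LL} allow any power of the density, provided a positive constant is added to it. Li and Wang \cite{LW} allow a degenerate power law with any $\beta\ge0$, provided $\alpha$ is sufficiently small. As far as we know, global solvability for arbitrary large data has remained open for every $\alpha\ge1/2$. In this paper we prove it in the whole range \eqref{power}.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and we omit $dx$ and $dt$ from integrals when no confusion is possible. A \emph{strong solution} on $[0,T]$ is a triple with $v,\theta>0$ on $\overline Q_T$ and
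$$
(v,u,\theta)\in C([0,T];H^1(\Omega)),\qquad (u_t,\theta_t,u_{xx},\theta_{xx})\in L^2(Q_T),
$$
which satisfies \eqref{e1} almost everywhere, together with \eqref{e2}. For some $q_0\in[2,\infty]$, the data are assumed to satisfy
\begin{equation}\label{data}
v_0\in W^{1,q_0}(\Omega),\quad u_0\in H^1_0(\Omega),\quad\theta_0\in H^1(\Omega),\quad \min_{\overline\Omega}v_0>0,\quad\min_{\overline\Omega}\theta_0>0 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
Let \eqref{coef} hold, and let \eqref{data} hold with $q_0=\infty$.

(i) Problem \eqref{e1}--\eqref{e2} has a unique global strong solution. For each $T>0$ there is a constant $C$, which depends on $\mu$ only through $c_1$, such that
\begin{equation}\label{main}
\begin{split}
&C^{-1}\le v,\theta\le C\ \text{ in }Q_T,\qquad \sup_{0<t<T}\big(\|v_x\|_{q_0}+\|u_x\|_2+\|\theta_x\|_2\big)\le C,\\
&\|(u_t,\theta_t,u_{xx},\theta_{xx})\|_{L^2(Q_T)}\le C .
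\end{split}
\end{equation}

(ii) For $0<\varepsilon\le1$, let $(v^\varepsilon,u^\varepsilon,\theta^\varepsilon)$ be the solution with the same data and the viscosity $\mu+\varepsilon$. It satisfies \eqref{main} uniformly in $\varepsilon$, and
$$
\|(v^\varepsilon-v,u^\varepsilon-u,\theta^\varepsilon-\theta)\|_{L^\infty(0,T;L^2(\Omega))}
+\|(u^\varepsilon_x-u_x,\theta^\varepsilon_x-\theta_x)\|_{L^2(Q_T)}\le C\varepsilon .
$$
\end{theorem}

\begin{remark}
No relation between $\alpha$, $\beta$, $c_v$ and the size of the data is required. The hardest case is $\alpha=1$, $\beta=0$, that is, viscosity proportional to the density and constant heat conductivity.
\end{remark}

\begin{remark}
The constants in \eqref{main} depend on $T$. We make no claim about large-time behavior, unbounded domains or exponents $\alpha>1$.
\end{remark}

The obstacle to the barotropic arguments is the pressure gradient. It contains the term $\theta_x/v$, which forces both the velocity and the effective velocity, and for which no pointwise bound is available. Moreover, the usual estimates of the temperature use an upper bound of $v$, which is exactly what has to be proved.

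Our treatment of $\theta_x/v$ resembles an argument of Zhou, Qin and Qu \cite{ZQQ}, who studied plane magnetohydrodynamic flows with vanishing shear viscosity. Their transverse velocity is forced by the diffusive flux of the magnetic field. They use the induction equation to trade this forcing for a time derivative. They then apply a convex multiplier for which the viscous term has a sign, so that the size of the viscosity never enters \cite[Lemmas 2.11 and 2.12]{ZQQ}. The same kind of multiplier bounds their temperature through $\|\theta_x\|_1$ \cite[Lemma 2.14]{ZQQ}. In our problem the viscosity vanishes with the density rather than with a parameter, and the forcing $\theta_x/v$ is the flux in a renormalized form of the heat equation. Integrating that equation in $x$ gives
$$
\frac{\theta_x}{v}=H_t-S,\qquad H\in L^\infty(Q_T),\quad S\in L^1(0,T;L^\infty(\Omega)).
$$
Adding $H$ to the velocity and to the effective velocity removes $\theta_x/v$ from both equations (Lemma \ref{l6}).

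The proof of \eqref{main} runs as follows. After the lower bounds of $v$ and $\theta$, we bound $\theta$ in $L^2(Q_T)$ with no upper bound on $v$ (Lemma \ref{l3}). For this we use a two-point functional with an exponential weight, in the spirit of Glimm's interaction potential \cite{G}. The remaining quantities are measured against
\begin{equation}\label{YL}
Y=3+\iq\frac{\theta_x^2}{v},\qquad L=\ln Y>1 .
\end{equation}
The $L^1(Q_T)$ norm of $\theta_x$ turns out to be only of order $\sqrt L$ (Lemma \ref{l5}). Gronwall's inequality therefore bounds the modified velocities in $L^q$ by $\sqrt q\,e^{C\sqrt L}$ (Lemma \ref{l7}). Taking $q$ of logarithmic size, as in Yudovich's argument \cite{Yu}, we bound them in $L^\infty$ by $e^{C\sqrt L}$. On the other hand, $Y$ is at most a polynomial in $L$ and these $L^\infty$ norms. Thus $Y\le\exp(C\sqrt{\ln Y})$, and the estimates close (Lemma \ref{l9}).

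When the degeneracy is weaker, the initial density may be less regular.

\begin{theorem}\label{thm2}
Let \eqref{coef} hold, and let \eqref{data} hold with $2\le q_0<\infty$. Suppose that $\mu(v)\ge c_1^{-1}v^{-\alpha}$ for $v\ge1$, where
$$
0\le\alpha<1-\frac1{q_0}\qquad\text{or}\qquad(\alpha,q_0)=\Big(\frac12,2\Big).
$$
Then the conclusions of Theorem \ref{thm1}(i) hold. In particular, for the laws \eqref{power} with $\alpha\le1/2$, all $H^1$ data in \eqref{data} give global strong solutions.
\end{theorem}

Section 2 contains the proof of Theorem \ref{thm1}. The a priori estimates are derived in Section 2.1, and the two parts of the theorem are deduced in Sections 2.2 and 2.3. Theorem \ref{thm2} is proved in Section 3.

\section{The proof of Theorem 1.1}

We use the classical local existence theorem (cf.\ \cite[Chapter 2]{AKM}). For positive $C^2$ coefficients and data as in \eqref{data}, a strong solution exists on a time interval whose length depends only on $\mu$, $\kappa$, $c_v$ and an upper bound for
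\begin{equation}\label{cont}
\|(v_0,u_0,\theta_0)\|_{H^1(\Omega)}+\|(1/v_0,1/\theta_0)\|_\infty .
\end{equation}
It is obtained by freezing the coefficients, applying the $L^2$ regularity of linear parabolic equations with coefficients in $L^\infty(0,T;H^1)$, and contracting in the norm of Theorem \ref{thm1}(ii). It therefore remains to find a priori bounds.

Fix $T_*<\infty$, and let $(v,u,\theta)$ be a strong solution on $[0,T]$ with $T\le T_*$. The letters $c$ and $C$ denote positive constants that depend on $T_*$, $c_1$, $c_v$, $\kappa$ and the data. They do not depend on $T$, on $Y$, or on the exponent $q$ used below.

\subsection{A priori estimates}

Put
$$
\ell=\io v_0,\qquad D(t)=\io\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big).
$$

\begin{lemma}\label{l1}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{equation}\label{basic}
\io v=\ell,\qquad \sup_{0<t<T}\io\big(\theta+u^2+|\ln v|\big)+\int_0^TD\le C .
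\end{equation}
\end{lemma}

\begin{proof}
The integrals of $v$ and of $c_v\theta+u^2/2$ are conserved. Dividing \eqref{e1}$_3$ by $\theta$ gives
$$
\frac{d}{dt}\io(c_v\ln\theta+\ln v)=D .
$$
Since $\ln\theta\le\theta$ and $(\ln v)_+\le v$, this bounds $\int_0^TD$ and $\io(\ln v)_-$.
\end{proof}

\begin{lemma}\label{l2}
Let \eqref{coef} and \eqref{data} hold. Then $v\ge c$ and $\theta\ge\theta_*$ in $Q_T$, for a constant $\theta_*>0$. Moreover,
\begin{equation}\label{mu}
\frac cv\le\mu\le C,\qquad\kappa\ge c,\qquad \sigma u_x\ge-C_0\theta^2 .
\end{equation}
\end{lemma}

\begin{proof}
We follow Kazhikhov's argument \cite{KS}. Let
$$
g(v)=\int_1^v\frac{\mu(s)}{s}ds,\qquad m(v)=\int_1^v\mu(s)ds,\qquad
\varphi=\int_0^xu_0\,dy+\int_0^t\sigma\,ds .
$$
Then $\varphi_x=u$ and $\varphi_t=\sigma$, so
$$
\frac{d}{dt}\io v\varphi=\frac{d}{dt}\io m(v)-\io(u^2+\theta).
$$
By \eqref{coef}, $m(v)\ge-c_1|\ln v|$. Hence \eqref{basic} gives $\io v\varphi\ge-C$. The oscillation of $\varphi(\cdot,t)$ is at most $\|u\|_1\le C$, and therefore $\varphi\ge-C$. Since
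\begin{equation}\label{gt}
g(v)_t=\sigma+p\ge\varphi_t,
\end{equation}
we get $g(v)\ge-C$. For $v\le1$ we have $g(v)\le c_1^{-1}\ln v$, so $v\ge c$. The bounds on $\mu$ now follow from \eqref{coef}, and they give
$$
\sigma u_x=\frac{\mu u_x^2-\theta u_x}{v}\ge-\frac{\theta^2}{4v\mu}\ge-C_0\theta^2 .
$$

Let $\underline\theta(t)$ solve $c_v\underline\theta'=-C_0\underline\theta^2$ with $\underline\theta(0)=\min\theta_0$. Testing the inequality for $\underline\theta-\theta$ with $(\underline\theta-\theta)_+$ shows that $\theta\ge\underline\theta(t)\ge\underline\theta(T_*)=:\theta_*$. Finally, $\kappa\ge\kappa(\theta_*)$.
\end{proof}

Set $K=K(\theta)=\int_0^\theta\kappa(s)ds$. Since $\kappa\le(\theta\kappa)'\le(1+c_1)\kappa$, we have
\begin{equation}\label{K}
c\,\theta\le K\le\theta\kappa\le(1+c_1)K\qquad\text{for }\theta\ge\theta_* .
\end{equation}
Integrating \eqref{e1}$_3$ over $(0,x)$ gives
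\begin{equation}\label{h}
c_vh_t=J+\Pi,\qquad\text{where}\quad h=\int_0^x\theta\,dy,\quad J=\frac{K_x}{v},\quad \Pi=\int_0^x\sigma u_y\,dy .
\end{equation}
The function $h$ is increasing in $x$, and $0\le h\le C$. The next lemma is the first main step.

\begin{lemma}\label{l3}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{equation}\label{th2}
\iq\theta^2+\int_0^TK(\theta(0,t))\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$ to be chosen, put
$$
G(x,y,t)=e^{-\lambda|h(x,t)-h(y,t)|},\qquad I(t)=\ioo v(x,t)G(x,y,t)\,dxdy\in[0,\ell].
$$
We suppress $t$, and write $\varsigma=\operatorname{sgn}(x-y)$ and $K(x)=K(\theta(x,t))$. Since $h$ is increasing,
$$
G_x=-\lambda\varsigma\theta(x)G,\qquad
c_vG_t=-\lambda\varsigma G\big[J(x)-J(y)+\Pi(x)-\Pi(y)\big].
$$
Consequently,
\begin{align*}
c_vI'={}&c_v\ioo u_x(x)G-\lambda\ioo\varsigma GK_x(x)+\lambda\ioo\varsigma Gv(x)J(y)\\
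&-\lambda\ioo Gv(x)\,\varsigma\big[\Pi(x)-\Pi(y)\big]=:\sum_{j=1}^4I_j .
\end{align*}
Integration by parts in $x$ gives $I_1\le c_v\lambda\io|u|\theta$. Clearly $I_3\le\lambda\ell\io|J|$.

For $I_2$ we fix $y$ and integrate by parts on $(0,y)$ and on $(y,1)$:
$$
\io\varsigma GK_x\,dx=G(0,y)K(0)+G(1,y)K(1)-2K(y)+\lambda\io G\theta K\,dx .
$$
With $P=\ioo G(x,y)\theta(x)K(x)\,dxdy$, this yields
$$
I_2\le-\lambda^2P-\lambda K(0)\io G(0,y)\,dy+2\lambda\io K .
$$

For $I_4$, let $[x,y]$ denote the interval with endpoints $x$ and $y$. By \eqref{mu},
$$
\varsigma\big[\Pi(x)-\Pi(y)\big]\ge-C_0\int_{[x,y]}\theta^2(\xi)\,d\xi .
$$
The monotonicity of $h$ gives $G(x,y)\le G(\xi,y)$ for $\xi\in[x,y]$. Using also $\io v=\ell$ and \eqref{K}, we find
$$
I_4\le\lambda C_0\ell\ioo G(\xi,y)\theta^2(\xi)\,d\xi dy\le\lambda C_1P,
$$
where $C_1$ does not depend on $\lambda$.

We now fix $\lambda=2C_1$. Then $G\ge c$, and so
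\begin{equation}\label{Iineq}
c_vI'+c\io\theta K+cK(0)\le C\io\big(|u|\theta+K+|J|\big).
\end{equation}
By \eqref{basic}, \eqref{K} and $v\ge c$,
$$
\io\big(|u|\theta+|J|\big)\le C\|\theta\|_2+D^{1/2}\Big(\io\frac{\kappa\theta^2}{v}\Big)^{1/2}
\le C(1+D^{1/2})\Big(\io\theta K\Big)^{1/2}.
$$
Also, $K(\theta)\le\delta\theta K(\theta)+K(\theta)|_{\theta=1/\delta}$ for every $\delta>0$. Thus the right side of \eqref{Iineq} is at most $\frac c2\io\theta K+C(1+D)$. We integrate in time and use $\theta^2\le C\theta K$.
\end{proof}

\begin{lemma}\label{l4}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{equation}\label{diss}
\iq\Big(\frac{\mu u_x^2}{v}+v\sigma^2+|\sigma u_x|+v\theta\Big)\le C .
\end{equation}
Moreover, for every bounded, nonnegative, nondecreasing and locally Lipschitz function $\chi$ on $[\theta_*,\infty)$,
\begin{equation}\label{level}
\iq\chi'(\theta)\frac{\kappa\theta_x^2}{v}\le C\sup\chi .
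\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{e1}$_2$ by $u$ and using Young's inequality, we get
$$
\frac{d}{dt}\io u^2+\io\frac{\mu u_x^2}{v}\le\io\frac{\theta^2}{v\mu}\le C\io\theta^2 .
$$
By \eqref{mu}, $v\sigma^2+|\sigma u_x|\le C(\mu u_x^2/v+\theta^2)$. Hence the first three bounds in \eqref{diss} follow from \eqref{th2}.

Next let $r=\int_x^1v\,dy\in[0,\ell]$. Then $r_x=-v$, $r_t=-u$ and $(rv)_t=(ru)_x$. By \eqref{h},
$$
\io vK-\ell K(\theta(0,t))=\io rK_x=\io rv(c_vh_t-\Pi)
=c_v\frac{d}{dt}\io rvh+c_v\io ru\theta-\io rv\Pi .
$$
Here $0\le\io rvh\le C$ and $|\Pi|\le\io|\sigma u_x|$. Integrating in time and using \eqref{th2}, we obtain $\iq vK\le C$. By \eqref{K}, this completes the proof of \eqref{diss}.

Finally, multiplying \eqref{e1}$_3$ by $\chi(\theta)$ gives
$$
c_v\frac{d}{dt}\io\int_{\theta_*}^\theta\chi(s)\,ds\,dx+\io\chi'(\theta)\frac{\kappa\theta_x^2}{v}=\io\chi(\theta)\sigma u_x .
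$$
Since $0\le\int_{\theta_*}^\theta\chi\le\theta\sup\chi$, the estimate \eqref{level} follows from \eqref{diss}.
\end{proof}

Recall the numbers $Y$ and $L$ from \eqref{YL}. The square root in the next lemma is essential.

\begin{lemma}\label{l5}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{equation}\label{sqrtL}
\iq\frac{\theta_x^2}{v\theta}\le CL,\qquad \int_0^T\big(\|\theta_x\|_1+\|\theta\|_\infty\big)\le C\sqrt L .
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi(\theta)=\ln\min\{\theta/\theta_*,Y\}$ in \eqref{level}. This bounds the part of the first integral over $\{\theta<\theta_*Y\}$ by $CL$. The remaining part is at most $(\theta_*Y)^{-1}\iq\theta_x^2/v\le\theta_*^{-1}$. Then, by \eqref{diss},
$$
\iq|\theta_x|\le\Big(\iq\frac{\theta_x^2}{v\theta}\Big)^{1/2}\Big(\iq v\theta\Big)^{1/2}\le C\sqrt L .
$$
To finish, we use $\|\theta\|_\infty\le\|\theta\|_1+\|\theta_x\|_1$.
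\end{proof}

We now remove the temperature gradient from the momentum equation. Let
$$
\eta=\eta(\theta)=c_v\int_{\theta_*}^\theta\frac{ds}{\kappa(s)},\qquad\text{so that}\quad 0\le\eta\le C\theta,\quad 0<\eta'\le C .
$$
Dividing \eqref{e1}$_3$ by $\kappa$ gives
\begin{equation}\label{eta}
\eta_t=\Big(\frac{\theta_x}{v}\Big)_x+N,\qquad N=\frac{\kappa'}{\kappa}\frac{\theta_x^2}{v}+\frac{\sigma u_x}{\kappa}.
\end{equation}
Define
\begin{gather*}
H=\int_0^x\eta\,dy,\qquad S=\int_0^xN\,dy,\qquad z=g(v)_x=\frac{\mu v_x}{v},\qquad a=\frac{\theta}{v\mu},\\
U=u+H,\qquad W=u-z+H .
\end{gather*}
Note that $z=U-W$. By \eqref{basic} and \eqref{mu}, $0\le a\le C\theta$, and $0\le H\le k$ for a constant $k$. By \eqref{coef},
\begin{equation}\label{muv}
\Big|\Big(\frac\mu v\Big)_x\Big|\le C\frac{|z|}{v}.
\end{equation}

\begin{lemma}\label{l6}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{equation}\label{UW}
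U_t=\Big(\frac\mu v(U_x-\eta)\Big)_x+a(U-W)+S,\qquad W_t=a(U-W)+S,
\end{equation}
where
\begin{equation}\label{NS}
\int_0^T\|S\|_\infty\le\iq|N|\le C .
\end{equation}
Moreover,
\begin{equation}\label{Wq}
\sup_{0<t<T}\|W\|_q\le C\sqrt L\,\Big(1+\sup_{0<t<T}\|U\|_q\Big)\quad(2\le q\le q_0),\qquad\sup_{0<t<T}\|z\|_2^2\le CL .
\end{equation}
\end{lemma}

\begin{proof}
The choice $\chi=1/\kappa(\theta_*)-1/\kappa(\theta)$ in \eqref{level} bounds the first term of $N$ in $L^1(Q_T)$. The second term is bounded by \eqref{diss}. This proves \eqref{NS}.

By \eqref{eta} and the boundary condition, $H_t=\theta_x/v+S$. Since $p_x=\theta_x/v-az$, we have
$$
H_t-p_x=az+S .
$$
Now $u_t=(\mu u_x/v)_x-p_x$ with $u_x=U_x-\eta$, and $(u-z)_t=-p_x$ by \eqref{gt}. Adding $H_t$ to these two equations gives \eqref{UW}.

Since $a\ge0$, the second equation in \eqref{UW} implies, for almost every $x$,
$$
|W(x,t)|\le|W(x,0)|+\int_0^t\big(a|U|+|S|\big)ds .
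$$
Together with \eqref{sqrtL} and \eqref{NS}, this gives the first bound in \eqref{Wq}. The second follows on taking $q=2$, because $\|U\|_2\le C$.
\end{proof}

\begin{lemma}\label{l7}
Let \eqref{coef} and \eqref{data} hold. Then, for every finite $q\in[2,q_0]$,
\begin{equation}\label{Uq}
\sup_{0<t<T}\big(\|u\|_q+\|z\|_q\big)\le\sqrt q\,e^{C\sqrt L}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $f=\mu\theta^2/v$ satisfies
\begin{equation}\label{f}
\int_0^T\|f\|_\infty\le CL .
\end{equation}
By \eqref{mu} we have $f\le C\theta^2$, $\mu^2\theta^3/v\le C\theta f$ and $\theta^2/v^2\le Cf$. Hence \eqref{muv} gives
$$
|f_x|\le\frac{2\mu\theta|\theta_x|}{v}+C\frac{\theta^2|z|}{v}
\le Cf^{1/2}\Big(\theta^{1/2}\frac{|\theta_x|}{(v\theta)^{1/2}}+\theta|z|\Big).
$$
From $\|f\|_\infty\le\|f\|_1+\|f_x\|_1$, the bound $\|\theta\|_1\le C$ and Young's inequality, we obtain
$$
\|f\|_\infty\le C\io\frac{\theta_x^2}{v\theta}+C\big(1+\|z\|_2^2\big)\|\theta\|_2^2 .
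$$
So \eqref{f} follows from \eqref{th2}, \eqref{sqrtL} and \eqref{Wq}.

Let $\zeta=(|U|-k)_+$, which vanishes at $x=0,1$. Multiply the first equation in \eqref{UW} by $\zeta^{q-1}\operatorname{sgn}U$. Since $U_x(U_x-\eta)\ge-\eta^2/4$ and $\mu\eta^2/v\le Cf$, the viscous term contributes
$$
-(q-1)\int_{\{\zeta>0\}}\frac\mu v\,\zeta^{q-2}U_x(U_x-\eta)\le Cq\|f\|_\infty\|\zeta\|_q^{q-2}.
$$
Multiply the second equation in \eqref{UW} by $|W|^{q-2}W$, and set
$$
\Phi(t)=\Big(1+\io\big(\zeta^q+|W|^q\big)\Big)^{2/q}.
$$
Then $\|\zeta\|_q,\|W\|_q\le\Phi^{1/2}$ and $\|U\|_q\le(1+k)\Phi^{1/2}$. Adding the two identities and using H\"older's inequality, we get
$$
\frac1q\frac{d}{dt}\Phi^{q/2}\le Cq\|f\|_\infty\Phi^{q/2-1}+C\big(\|\theta\|_\infty+\|S\|_\infty\big)\Phi^{q/2}.
$$
That is,
$$
\Phi'\le Cq\|f\|_\infty+C\big(\|\theta\|_\infty+\|S\|_\infty\big)\Phi .
$$
We have $\Phi(0)\le C$ uniformly in $q\in[2,q_0]$. Gronwall's inequality, \eqref{sqrtL}, \eqref{NS} and \eqref{f} give $\Phi\le C(1+qL)e^{C\sqrt L}$. Since $L>1$, $u=U-H$ and $z=U-W$, this implies \eqref{Uq}.
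\end{proof}

Put $V=1+\sup_{Q_T}v$. The next lemma relates $Y$ and the velocity in both directions.

\begin{lemma}\label{l8}
Let \eqref{coef} and \eqref{data} hold. Then
\begin{gather}
\sup_{0<t<T}\|u_x\|_2^2+V^{-2}\iq u_{xx}^2\le CV^8L^2Y,\label{uH1}\\
Y\le C\big(1+\|u\|_{L^\infty(Q_T)}^2\big)\Big(1+\iq\frac{u_x^2}{v}\Big).\label{Yest}
\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{e1}$_2$ as
$$
u_t-\frac\mu vu_{xx}=\Big(\frac\mu v\Big)_xu_x-\frac{\theta_x}{v}+az
$$
and multiply by $-u_{xx}$. Using $\mu/v\ge cV^{-2}$, \eqref{muv} and $\|z\|_2^2\le CL$, we find
$$
\frac{d}{dt}\|u_x\|_2^2+cV^{-2}\|u_{xx}\|_2^2\le CV^2\Big(L\|u_x\|_\infty^2+L\|\theta\|_\infty^2+\io\frac{\theta_x^2}{v}\Big).
$$
Since $u_x$ has mean zero, $\|u_x\|_\infty^2\le2\|u_x\|_2\|u_{xx}\|_2$. Also $\|\theta\|_\infty^2\le C+2\ell\io\theta_x^2/v$. The right side is therefore at most
$$
\frac c2V^{-2}\|u_{xx}\|_2^2+CV^6L^2\|u_x\|_2^2+CV^2L\Big(1+\io\frac{\theta_x^2}{v}\Big).
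$$
By \eqref{diss}, $\iq u_x^2\le CV^2$. Integration in time gives \eqref{uH1}.

For \eqref{Yest} we adapt the $L^2$ estimate of the total energy in \cite{KS}. Let $\Xi(\theta)=\int_{\theta_*}^\theta\eta(s)ds\ge0$. Multiplying \eqref{e1}$_3$ by $\eta$ and using $\kappa\eta'=c_v$, we have
$$
c_v\frac{d}{dt}\io\Xi+c_v\io\frac{\theta_x^2}{v}=\io\eta\sigma u_x .
$$
By \eqref{e1}$_2$ and \eqref{eta},
$$
\frac{d}{dt}\io\frac{\eta u^2}{2}=-\io\eta\sigma u_x-\io\eta'u\sigma\theta_x-\io\frac{uu_x\theta_x}{v}+\io\frac{u^2N}{2}.
$$
In the sum of these identities the terms $\io\eta\sigma u_x$ cancel. Young's inequality gives
$$
\frac{d}{dt}\io\Big(c_v\Xi+\frac{\eta u^2}{2}\Big)+\frac{c_v}{2}\io\frac{\theta_x^2}{v}
\le C\|u\|_\infty^2\io\Big(v\sigma^2+\frac{u_x^2}{v}+|N|\Big).
$$
Now \eqref{Yest} follows from \eqref{diss} and \eqref{NS}.
\end{proof}

We are ready to close the estimates.

\begin{lemma}\label{l9}
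Let \eqref{coef} hold, and let \eqref{data} hold with $q_0=\infty$. Then
$$
Y+V+\|v_x\|_{L^\infty(Q_T)}\le C .
$$
\end{lemma}

\begin{proof}
Let $A=1+\|u\|_{L^\infty(Q_T)}+\|z\|_{L^\infty(Q_T)}$. It is finite by \eqref{Wq} with $q=\infty$.

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{VA}
V\le e^{CA}.
\end{equation}
Indeed, $|(\ln v)_x|=|z|/\mu\le CAv$ by \eqref{mu}. At each time $v$ takes the value $\ell$ somewhere, so $\ln v\le\ln\ell+CA\ell$.

\smallskip
\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{AL}
A\le e^{C\sqrt L}.
\end{equation}
For $q\ge2$, the boundary condition gives $\|u\|_\infty^{q/2+1}\le(q/2+1)\|u\|_q^{q/2}\|u_x\|_2$. Hence
$$
\|u\|_\infty\le2\big(1+\|u\|_q\big)\big(\|u_x\|_2^2\big)^{1/(q+2)}.
$$
By \eqref{uH1} and \eqref{VA}, $\|u_x\|_2^2\le e^{C(A+L)}$. We choose $q=A+L$, which makes the last factor at most $C$. Then \eqref{Uq} yields
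$$
\|u\|_{L^\infty(Q_T)}\le(A+L)^{1/2}e^{C\sqrt L}.
$$
By \eqref{Wq} with $q=\infty$, the same bound holds for $W$, and hence for $z$, with a larger $C$. Thus
$$
A\le(A+L)^{1/2}e^{C\sqrt L}\le(2AL)^{1/2}e^{C\sqrt L},
$$
which proves \eqref{AL}.

\smallskip
\noindent\textbf{Step 3.} We claim that
\begin{equation}\label{unw}
\iq\frac{u_x^2}{v}\le C(A^4+L).
\end{equation}
Multiply \eqref{e1}$_2$ by $vu$. Since $\io u^2u_x=0$, we obtain
$$
\frac{d}{dt}\io\frac{vu^2}{2}+\io\mu u_x^2=-\io zuu_x-\io u\theta_x+\io vauz .
$$
Because $\io\mu^{-1}\le C\io v\le C$, the first term on the right is at most $\frac12\io\mu u_x^2+CA^4$. By \eqref{sqrtL}, the time integral of the second is at most $CA\sqrt L$. By \eqref{diss} and $a\le C\theta$, the time integral of the third is at most $CA^2$. Hence $\iq\mu u_x^2\le C(A^4+L)$, and \eqref{unw} follows from $1/v\le C\mu$.

\smallskip
Combining \eqref{Yest}, \eqref{unw} and \eqref{AL}, we arrive at
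$$
e^L=Y\le CA^2(A^4+L)\le e^{C\sqrt L}.
$$
Therefore $L\le C$. Then $A\le C$ by \eqref{AL}, and $V\le C$ by \eqref{VA}. Finally, $|v_x|=v|z|/\mu\le C$.
\end{proof}

The upper bound of the temperature comes from the $L^1$ gradient estimate of \cite[Lemma 2.14]{ZQQ}, which we reproduce in our setting.

\begin{lemma}\label{l10}
Let \eqref{coef} and \eqref{data} hold, and suppose that $Y+V\le C$. Then $\theta\le C$ and
$$
\sup_{0<t<T}\|(v_x,u_x,\theta_x)\|_2+\|(u_t,\theta_t,u_{xx},\theta_{xx})\|_{L^2(Q_T)}\le C .
$$
\end{lemma}

\begin{proof}
By \eqref{Wq} and \eqref{uH1}, $v_x$ and $u_x$ are bounded in $L^\infty(0,T;L^2)$, and $u_{xx}$ is bounded in $L^2(Q_T)$. Hence $u_x$ is bounded in $L^2(0,T;L^\infty)$. Since $Y\le C$, the function $\theta_x$ is bounded in $L^2(Q_T)$, and $\theta$ is bounded in $L^2(0,T;L^\infty)$. It follows that $\sigma$ is bounded in $L^2(0,T;H^1)$, so $\|u_t\|_{L^2(Q_T)}\le C$ and
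\begin{equation}\label{Fx}
\iq|(\sigma u_x)_x|\le C .
\end{equation}

Write \eqref{e1}$_3$ as
$$
c_v\theta_t=\frac\kappa v\theta_{xx}+b\,\theta_x+\sigma u_x,\qquad b=\Big(\frac\kappa v\Big)_x\in L^2(Q_T).
$$
Let $\psi_\delta(s)=(s^2+\delta^2)^{1/2}$, and multiply by $-\psi_\delta''(\theta_x)\theta_{xx}=-(\psi_\delta'(\theta_x))_x$. We have $\psi_\delta''\ge0$, $|\psi_\delta'|\le1$, and $\psi_\delta'(\theta_x)=0$ at $x=0,1$. Therefore
$$
c_v\frac{d}{dt}\io\psi_\delta(\theta_x)\le\io|b\,\theta_{xx}|\,|\theta_x\psi_\delta''(\theta_x)|+\io|(\sigma u_x)_x| .
$$
The function $s\psi_\delta''(s)$ is bounded by $1$ and tends to $0$ pointwise as $\delta\to0$. By dominated convergence and \eqref{Fx}, $\|\theta_x(t)\|_1\le C$. Thus $\theta\le C$, and consequently $\kappa+|\kappa'|\le C$ and $\|\sigma u_x\|_{L^2(Q_T)}\le C$.

Multiplying \eqref{e1}$_3$ by $K_t=\kappa\theta_t$ gives
$$
c_v\io\kappa\theta_t^2+\frac12\frac{d}{dt}\io\frac{K_x^2}{v}=-\frac12\io\frac{u_xK_x^2}{v^2}+\io\kappa\sigma u_x\theta_t .
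$$
Since $\int_0^T\|u_x\|_\infty\le C$, Gronwall's inequality bounds $\theta_x$ in $L^\infty(0,T;L^2)$ and $\theta_t$ in $L^2(Q_T)$. Then $J_x=c_v\theta_t-\sigma u_x$ is bounded in $L^2(Q_T)$, and $J$ is bounded in $L^2(0,T;L^\infty)$. The bound for $\theta_{xx}=(vJ/\kappa)_x$ follows.
\end{proof}

\subsection{Proof of Theorem 1.1(i)}

Suppose that the local solution has a finite maximal time of existence $T_*$. By Lemmas \ref{l2}, \ref{l9} and \ref{l10}, the estimates \eqref{main} hold for all $T<T_*$ with one constant $C$. Hence the quantity \eqref{cont}, evaluated at time $t$, stays bounded as $t\to T_*$. The local theorem then extends the solution beyond $T_*$, which is a contradiction. So the solution is global, and the same lemmas give \eqref{main} for every $T$. Uniqueness is the case $\varepsilon=0$ of the estimate in the next subsection.

\subsection{Proof of Theorem 1.1(ii)}

The viscosity $\mu+\varepsilon$ satisfies \eqref{coef} with $c_1+1$ in place of $c_1$. Hence \eqref{main} holds uniformly in $\varepsilon$. Let a tilde denote the difference between a quantity for the $\varepsilon$-solution and the same quantity for $(v,u,\theta)$. Put
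$$
\Lambda(t)=1+\|u_x^\varepsilon\|_\infty^2+\|u_x\|_\infty^2+\|\theta_x\|_\infty^2,\qquad\text{so that}\quad\int_0^T\Lambda\le C .
$$
Since the specific volumes and temperatures stay in a compact subset of $(0,\infty)$,
\begin{gather*}
\Big|\tilde\sigma-\frac{\mu(v^\varepsilon)+\varepsilon}{v^\varepsilon}\tilde u_x\Big|+\Big|\tilde J-\frac{\kappa(\theta^\varepsilon)}{v^\varepsilon}\tilde\theta_x\Big|\le C\Lambda^{1/2}\big(|\tilde v|+|\tilde\theta|+\varepsilon\big),\\
|\sigma^\varepsilon u_x^\varepsilon-\sigma u_x|\le C\Lambda^{1/2}|\tilde u_x|+C\Lambda\big(|\tilde v|+|\tilde\theta|+\varepsilon\big).
\end{gather*}
We test the differences of the three equations in \eqref{e1} with $\tilde v$, $\tilde u$ and $\tilde\theta$. Young's inequality gives
$$
\frac{d}{dt}\io\big(\tilde v^2+\tilde u^2+c_v\tilde\theta^2\big)+c\io\big(\tilde u_x^2+\tilde\theta_x^2\big)
\le C\Lambda\Big(\io\big(\tilde v^2+\tilde\theta^2\big)+\varepsilon^2\Big).
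$$
Gronwall's inequality yields the stated rate. For $\varepsilon=0$ the computation applies to any two strong solutions with the same data, and shows that they coincide. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem 1.2}

We keep the setting of Section 2. Of the lemmas there, only Lemma \ref{l9} used $q_0=\infty$, and we replace it by the following one. Constants may now depend on $\alpha$ and $q_0$.

\begin{lemma}\label{l11}
Let the hypotheses of Theorem \ref{thm2} hold. Then
$$
Y+V+\sup_{0<t<T}\|v_x\|_{q_0}\le C .
$$
\end{lemma}

\begin{proof}
Since $v\ge c$, we have $1/\mu\le Cv^\alpha$ in $Q_T$. Let $\nu=1-1/q_0-\alpha$. If $\nu>0$, then
$$
|(v^\nu)_x|=\nu v^\nu\frac{|z|}{\mu}\le Cv^{1-1/q_0}|z| .
$$
H\"older's inequality, $\io v=\ell$ and \eqref{Uq} give $v^\nu\le\ell^\nu+C\|z\|_{q_0}\le e^{C\sqrt L}$. If $(\alpha,q_0)=(1/2,2)$, then $|(\ln v)_x|\le Cv^{1/2}|z|$, and \eqref{Wq} gives $\ln v\le\ln\ell+C\sqrt L$. In both cases
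\begin{equation}\label{VL}
V\le e^{C\sqrt L}.
\end{equation}

By \eqref{diss} and \eqref{mu},
$$
\iq\frac{u_x^2}{v}\le CV\iq\frac{\mu u_x^2}{v}\le e^{C\sqrt L}.
$$
By \eqref{basic}, \eqref{uH1} and \eqref{VL},
$$
\|u\|_\infty^2\le2\|u\|_2\|u_x\|_2\le e^{C\sqrt L}\,Y^{1/2}.
$$
Inserting these two bounds into \eqref{Yest}, we get $Y\le e^{C\sqrt L}Y^{1/2}$, that is, $L/2\le C\sqrt L$. Hence $L\le C$. The remaining bounds follow from \eqref{VL} and \eqref{Uq}.
\end{proof}

\noindent\textbf{Proof of Theorem 1.2.} Lemmas \ref{l2}, \ref{l11} and \ref{l10} give \eqref{main} on every bounded interval of existence. Global existence follows by continuation as in Section 2.2, and uniqueness follows from Section 2.3. \qed

\end{document}
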